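# Optimal bounds on strong-field magneto-transport in isotropic two-phase composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Hashin–Shtrikman type bounds of Briane and Milton for geometrically isotropic two-phase conductors in a strong magnetic field. The improvement is strict for every pair of phases. For phases with isotropic symmetric part, in an explicit range of finite fields, we prove an optimal bound attained by doubly coated spheres. In a subrange we determine the exact set of effective transverse and Hall conductivities over all volume fractions. We also prove the weak-field bounds conjectured by Kern and Milton in 2025. The main tool is to rotate the magnetic field relative to the composite and decompose the resulting family of solutions under $SO(3)$.

## 1. Results

### Setting

Let $\chi$ be the indicator of phase 1 in a stationary ergodic medium in $\mathbb R^3$. Periodic media are included. The volume fractions are $f_1,f_2\in(0,1)$. The medium is *geometrically isotropic* if the law of $\chi$ is invariant under rotations and reflections. The phases have conductivities
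$$\sigma_k=\begin{pmatrix}a_k&-c_k&0\\ c_k&a_k&0\\0&0&b_k\end{pmatrix},\qquad a_1\ge a_2>0,\quad b_k>0 .$$
Put
$$z_k=a_k+ic_k,\quad \delta=a_1-a_2,\quad \kappa=c_1-c_2,\quad b_-=\min_k b_k,\quad b_+=\max_k b_k,$$
and assume $z_1\ne z_2$.

Under geometric isotropy the effective tensor $\sigma_*$ has the same form, with entries $z_*=a_*+ic_*$ and $b_*$. As in [BM], we state bounds for the transforms $y=a_Y+ic_Y$ and $b_Y$, defined by
$$\frac{z_*-z_2}{z_1-z_*}=\frac{f_1}{f_2}\,\frac{y+z_2}{y+z_1},\qquad \frac{b_*-b_2}{b_1-b_*}=\frac{f_1}{f_2}\,\frac{b_Y+b_2}{b_Y+b_1}.\tag{1}$$
Statements about $b_Y$ concern the case $b_1\neq b_2$. Otherwise $b_*=b_1$.

For $p,b>0$ define
$$g=\int_0^1\frac{bt^2\,dt}{bt^2+p(1-t^2)},\qquad A(p,b)=p\,\frac{1+g}{1-g},\qquad B(p,b)=b\,\frac{1-g}{g},$$
and set $A(0,b)=B(0,b)=0$. We use the discs and wedges
$$D(p,P,\alpha)=\{a+ic:\ (c-\alpha)^2\le(a-p)(P-a)\},$$
$$W(p,t,\alpha)=\{a+ic:\ a-p\ge t|c-\alpha|\}.$$

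### Previous results

**Strong fields.** The main theorem of Briane and Milton [BM, Theorem 4.1] says that if $z_1,z_2\in\partial D(0,P,\alpha)$, then every geometrically isotropic composite satisfies
$$\bar y\in D\big(0,A(P,b_+),\alpha\big),\qquad 0\le b_Y\le B(P,b_+).\tag{2}$$
In general there are two such discs. As they note, (2) does not force $c_*\to0$ when $c_1,c_2\to0$. I know of no later improvement of (2) at finite field.

**Weak fields.** Kern and Milton [KM1, KM2] obtained better bounds to first order in the field, for $b_k=a_k$. For isotropic composites they proved [KM2, (13)]
$$|c_Y+c_2|\le \frac{|\kappa|}{\delta}(a_Y-2a_2),\qquad a_Y\le 2a_1.\tag{3}$$
They conjectured [KM2, §3(a)] that this triangle can be replaced by the much smaller region between a straight line and the curve traced by doubly coated spheres with core phase 1. The analogous bound for scalar complex permittivities is due to Kern, Miller and Milton [KMM].

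### New results

**Theorem 1 (arbitrary phases).** *Let the medium be geometrically isotropic. Let $0\le p\le P$, $t\ge0$ and $\alpha\in\mathbb R$.*

*(a) If $z_1,z_2\in D(p,P,\alpha)$, then $\bar y\in D\big(A(p,b_-),A(P,b_+),\alpha\big)$ and $b_Y\le B(P,b_+)$.*

*(b) If $z_1,z_2\in W(p,t,\alpha)$, then $\bar y\in W\big(A(p,b_-),t,\alpha\big)$. Also $b_Y\ge B(a_2,b_-)$.*

*(c) These bounds include (2). They exclude every boundary point of each disc in (2), except possibly its rightmost point.*

*(d) If $b_1\ge b_2$, the bounds $a_Y\ge A(a_2,b_2)$ and $b_Y\ge B(a_2,b_2)$ are optimal for all $c_1,c_2$. If also $\kappa^2\le a_2\delta$, the bounds $a_Y\le A(a_1,b_1)$ and $b_Y\le B(a_1,b_1)$ hold and are optimal.*

Part (b) extends the first inequality of (3) to all field strengths. It also gives $|c_Y+c_2|\le|\kappa|a_Y/a_1$, so the permitted region collapses to a segment as $\kappa\to0$.

Now suppose $b_k=a_k$ and $\kappa\ne0$. Put $y_k=2a_k-ic_k$, and let $\mathcal A$ be the circular arc
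$$\frac1{y+z_1}=\frac{1-\lambda}{y_1+z_1}+\frac{\lambda}{y_2+z_1},\qquad 0\le\lambda\le1.\tag{4}$$
Let $\mathcal S$ be its convex hull, the region between $\mathcal A$ and the chord $[y_1,y_2]$. Define
$$\Lambda(\zeta)=\operatorname{Re}\zeta+\frac{2\delta}{\kappa}\operatorname{Im}\zeta ,$$
so that $\Lambda(y_1)=\Lambda(y_2)$.

**Theorem 2 (optimal strong-field bounds).** *Let $b_k=a_k$ and $\kappa\neq0$, and consider geometrically isotropic media.*

*(a) For all $a_k,c_k$ we have $\Lambda(y)\ge\Lambda(y_1)$. Moreover $y$ lies in the disc whose boundary passes through $y_1,y_2$ and whose centre has real part $a_1+a_2+(2\delta^2+\kappa^2)/(12a_2)$. Both corners $y_1,y_2$ of this region are attained.*

*(b) Suppose that*
$$\kappa^2\le\frac{10\,a_2\,(a_1-a_2)^2}{7a_1-5a_2}.\tag{$\star$}$$
*Then $y\in\mathcal S$. Every point of $\mathcal A$ is attained by doubly coated spheres. Hence, for each $f_1$, the convex hull of the set of possible $y$ is exactly $\mathcal S$.*

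*(c) Suppose $(\star)$ holds and $\kappa^2\le\delta(4a_2-a_1)$. Then the set of all possible $z_*$, over all $f_1\in[0,1]$, is exactly the closed lens bounded by the two arcs obtained from (1) with $y=y_1$ and $y=y_2$.*

*(d) At weak contrast $(\star)$ becomes $\kappa^2\le5\delta^2$, and the constant $5$ is best possible. Precisely, if $\kappa^2>5\delta^2$, there is a geometry such that $y\notin\mathcal S$ for the phases $z_2=1$, $z_1=1+\varepsilon(\delta+i\kappa)$ and all small $\varepsilon>0$.*

For example, $z_1=2+i$ and $z_2=1$ satisfy the hypotheses of (b) and (c). At $a_Y=3$, the bounds (2) allow approximately $-0.73\le -c_Y\le2.65$. Theorem 2 gives $0.346\ldots\le -c_Y\le 0.5$, and the lower value is attained.

**Theorem 3 (the Kern–Milton conjecture).** *Let $a_1>a_2$, $c_1\ne c_2$ and $\sigma_ku=a_ku+\varepsilon c_k\,h\times u$. Consider any ergodic medium such that*
$$\sigma_*u=a_*u+\varepsilon c_*\,h\times u+O(\varepsilon^2)$$
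*for every unit vector $h$. Write $y=2x-i\varepsilon\big(\vartheta c_1+(1-\vartheta)c_2\big)+O(\varepsilon^2)$. Then*
$$\frac{(x-a_2)(2x+2a_2-a_1)}{(a_1-a_2)(a_1+2a_2)}\ \le\ \vartheta\ \le\ \frac{x-a_2}{a_1-a_2}.\tag{5}$$
*For every $f_1$ and every $x\in[a_2,a_1]$, the lower bound is attained by doubly coated spheres with core phase 1.*

Theorem 3 assumes no symmetry of the geometry. The two sides of (5) are the weak-field limits of the arc and line in the conjecture. (In [KM2] the third point on the arc's circle is printed as $(-\sigma_1,S_1)$. The computation in §7 gives $-z_1$, which is $(-\sigma_1,-S_1)$ in their notation.) The consequences drawn from the conjecture in [KM2] therefore hold. For instance, sign inversion of the Hall coefficient in an isotropic two-phase composite requires $a_1>25a_2$, where (3) gave $a_1>13a_2$.

I do not claim that all of $\mathcal S$ is attained at a fixed volume fraction, or that the whole regions in Theorems 1 and 2(a) are optimal.

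## 2. The $Y$-problem

We work with complex square-integrable stationary vector fields, with mean $\langle\cdot\rangle$ and inner product $(u,u')=\langle\bar u\cdot u'\rangle$. The mean-zero fields split orthogonally into the curl-free fields $\mathcal E$ and the divergence-free fields $\mathcal J$. The projection $\Gamma$ onto $\mathcal E$ has Fourier symbol $\xi\otimes\xi$, where $|\xi|=1$. Letters such as $a,c,z,\sigma$ without a phase index denote the corresponding two-valued fields.

Put
$$\psi=\frac{\chi-f_1}{\sqrt{f_1f_2}},\qquad \mathcal R=\{r:\langle r\rangle=\langle\psi r\rangle=0\}.$$
Fields in $\mathcal R$ have mean zero in each phase. Thus $\mathcal R$ is stable under multiplication by functions of the phase.

The matrix $v\mapsto\langle\psi\,\Gamma(\psi v)\rangle$ is positive semidefinite with trace 1. Assume it is invertible; under geometric isotropy it equals $I/3$. The Lax–Milgram lemma on $\mathcal E\cap\mathcal R$ gives, for each load $v\in\mathbb C^3$, a unique $r\in\mathcal R$ and a unique vector $Yv$ with
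$$e=\psi v+r\in\mathcal E,\qquad j=-\psi\,Yv+\sigma r\in\mathcal J.\tag{6}$$
This defines the usual $Y$-tensor [M, Ch. 19]. The fluctuating part of a solution of the conductivity problem satisfies (6). Taking the means of its current against $1$ and $\psi$ gives
$$\sigma_*=\langle\sigma\rangle-f_1f_2(\sigma_1-\sigma_2)(f_2\sigma_1+f_1\sigma_2+Y)^{-1}(\sigma_1-\sigma_2).\tag{7}$$
Orthogonality of $\mathcal E$ and $\mathcal J$ gives
$$\bar v'\cdot Yv=(r',\sigma r)\qquad\text{whenever }\psi v'+r'\in\mathcal E,\ r'\in\mathcal R.\tag{8}$$
In particular, replacing $\sigma$ by $\sigma^T$ replaces $Y$ by $Y^T$.

Let $h_0=(0,0,1)$, $v_0=(1,-i,0)/\sqrt2$ and $Ju=h_0\times u$. In the orthonormal basis $v_0,\bar v_0,h_0$ we have $\sigma=\operatorname{diag}(z,\bar z,b)$. Under geometric isotropy $Y=\operatorname{diag}(y,\bar y,b_Y)$ in this basis, and (7) is (1).

For any constant vector $h$,
$$h\times\mathcal E\subset\mathcal J.\tag{9}$$
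Hence replacing $z$ by $z-i\alpha$ replaces $\bar y$ by $\bar y-i\alpha$ and leaves $b_Y$ unchanged. This is the translation of Stroud and Bergman [SB].

## 3. Proof of the bounds in Theorem 1

Part (a) uses the symmetrization of [BM], with a reference medium that need not be degenerate. We start from the Hashin–Shtrikman–Willis inequalities [HS, W].

**Lemma 4.** *Assume geometric isotropy. For $M=\operatorname{diag}(p,p,b)>0$ put $Y_M=\operatorname{diag}\big(A(p,b),A(p,b),B(p,b)\big)$. Then, for $r\in\mathcal R$,*
$$\psi v+r\in\mathcal E\ \Longrightarrow\ (r,Mr)\ge\bar v\cdot Y_Mv,$$
$$\psi v+r\in\mathcal J\ \Longrightarrow\ (r,M^{-1}r)\ge\bar v\cdot Y_M^{-1}v .$$

*Proof.* The spectral measure of $\psi$ is rotation invariant. Solving (6) with $\sigma=M$ in Fourier variables therefore gives
$$(M+Y)^{-1}=\frac1{4\pi}\int_{S^2}\frac{\xi\otimes\xi}{\xi\cdot M\xi}\,d\xi=\operatorname{diag}\Big(\frac{1-g}{2p},\frac{1-g}{2p},\frac gb\Big),$$
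that is, $Y=Y_M$. Let $r^0$ be the solution with load $v'$. By (8), $(r^0,Mr^0)=\bar v'\cdot Y_Mv'$.

In the first case take $v'=v$, so that $(r,Mr^0)=\bar v\cdot Y_Mv$. In the second take $v'=Y_M^{-1}v$, so that $(r^0,r)=-\bar v\cdot Y_M^{-1}v$. Both claims now follow from the Cauchy–Schwarz inequality. ∎

The first inequality is trivially true for $p=0$. Translate so that $\alpha=0$, and put
$$M_-=\operatorname{diag}(p,p,b_-),\qquad M_+=\operatorname{diag}(P,P,b_+),\qquad \sigma^S=\operatorname{diag}(a,a,b).$$

**Part (b).** For the load $v_0$, (8) gives $y=(r,\sigma r)$. Since $a-t|c|\ge p$,
$$a_Y\pm tc_Y=\big(r,(\sigma^S\mp itcJ)r\big)\ge(r,M_-r)\ge A(p,b_-).$$
For the load $h_0$ and $p=a_2$ we get $b_Y=(r,\sigma^Sr)\ge B(a_2,b_-)$. In particular $a_Y$ and $b_Y$ are positive.

**Part (a).** For $\operatorname{Re}\zeta>0$, consider the inequality
$$2\operatorname{Re}\zeta\,(|x|^2+|x'|^2)\ge P^{-1}|\zeta x+\bar\zeta x'|^2+p|x-x'|^2\quad\text{for all }x,x'\in\mathbb C.\tag{10}$$
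It is equivalent to $2P\operatorname{Re}\zeta-|\zeta|^2-pP\ge|\zeta^2-pP|$. Squaring shows that (10) implies $\zeta\in D(p,P,0)$, and that the converse holds when $p\le P$.

Let $r$ solve (6) for $\sigma$ with load $xv_0$, and let $r'$ solve it for $\sigma^T$ with load $x'v_0$. Apply (10) pointwise to the eigenvalues $z,\bar z$. Apply it also to $b$, with $(b_-,b_+)$ in place of $(p,P)$. With $s=\sigma r+\sigma^Tr'$, this gives
$$2a_Y(|x|^2+|x'|^2)\ge(s,M_+^{-1}s)+\big(r-r',M_-(r-r')\big).$$
By Lemma 4, applied to $j+j'$ and $e-e'$, the right side is at least
$$A(P,b_+)^{-1}|yx+\bar yx'|^2+A(p,b_-)|x-x'|^2.$$
So $y$ satisfies (10) with the new endpoints, which proves the disc bound. Using the load $h_0$ with $x=x'=1$ gives $4b_Y\ge4b_Y^2/B(P,b_+)$.

**Part (c).** The case $p=0$ of (a) contains (2). Suppose $z_1,z_2\in D(0,P,0)$. Then $z_1,z_2\in D(p,P+pP/a_2,0)$ for small $p>0$. With $A_0=A(P,b_+)$, part (a) gives
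$$c_Y^2\le a_Y(A_0-a_Y)-A(p,b_-)(A_0-a_Y)+O(p).$$
As $p\to0$ we have $g\to1$, so $A(p,b_-)/p\to\infty$. Thus the equality $c_Y^2=a_Y(A_0-a_Y)$ is impossible when $a_Y<A_0$.

**The inequalities in (d).** Use (b) with $p=a_2$ and $t=0$. Use (a) with $D(0,a_1,c_1)$, which contains $z_2$ exactly when $\kappa^2\le a_2\delta$. Optimality is proved in §7.

## 4. Rotating the magnetic field

In §§4–6 we assume $b_k=a_k$. For $Q\in SO(3)$ put
$$h=Qh_0,\qquad v=Qv_0,\qquad Su=-i\,h\times u .$$
Then $S$ is Hermitian and $Sv=v$. The conductivity for the field direction $h$ is $a+icS$.

Let $V$ be the space of $\varphi\in L^2(SO(3))$ with $\varphi(Qe^{tJ})=e^{it}\varphi(Q)$, using normalized Haar measure. By the Peter–Weyl theorem, $V=\bigoplus_{n\ge1}V_n$ under left translations, where $V_n$ is irreducible of dimension $2n+1$. The components of $v$ span $V_1$. By the Clebsch–Gordan rule,
$$U_n:=V_n\otimes\mathbb C^3=U_{n,n-1}\oplus U_{n,n}\oplus U_{n,n+1},\qquad \dim U_{nl}=2l+1 .$$
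Let $\Pi_n$ be the orthogonal projection onto $U_n$.

Concretely, $U_1$ consists of the functions $Mv$ with $M$ a constant matrix, and $\|Mv\|^2=|M|^2/3$. The subspaces $U_{10},U_{11},U_{12}$ correspond to scalar, antisymmetric and symmetric traceless $M$.

**Lemma 5.**

*(i) $S$ maps $U_{nl}$ into $U_{n-1,l}\oplus U_{nl}\oplus U_{n+1,l}$, where undefined summands are zero.*

*(ii) On $U_{n,n-1}$, $U_{n,n}$, $U_{n,n+1}$, the operator $\Pi_nS\Pi_n$ equals $\frac1n$, $\frac1{n(n+1)}$, $-\frac1{n+1}$ respectively.*

*(iii) The maps $\Pi_2S:U_{1l}\to U_{2l}$ and $\Pi_1S:U_{2l}\to U_{1l}$ multiply squared norms by $1/4$ if $l=1$, and by $9/20$ if $l=2$.*

*Proof.* Multiplication by the components of $h$ defines an equivariant map $\mathbb C^3\otimes V_n\to V$, so it changes $n$ by at most one. Also $S$ commutes with the diagonal action on $V\otimes\mathbb C^3$, so it preserves $l$. This proves (i).

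Part (ii) is the Landé projection formula. Let $\mathbf N$ and $\mathbf s$ be the angular momentum operators on $V$ and $\mathbb C^3$. Then $S=-h\cdot\mathbf s$, and the definition of $V$ says that $h\cdot\mathbf N=1$. Since $V_n$ occurs once in $\mathbb C^3\otimes V_n$, the compression of $h$ to $V_n$ is a multiple of $\mathbf N$. It therefore equals $\mathbf N/(n(n+1))$. On $U_{nl}$ we have $2\,\mathbf N\cdot\mathbf s=l(l+1)-n(n+1)-2$, and (ii) follows.

For (iii), note that $|Su|^2=|u|^2-|h\cdot u|^2$. The antisymmetric and symmetric traceless parts of $h\otimes v$ each have squared norm $1/2$. For $u=Mv\in U_{1l}$ with $l=1,2$, Schur orthogonality gives
$$\int|h\cdot Mv|^2\,dQ=\frac{|M|^2}{2(2l+1)}.$$
So $\|Su\|^2/\|u\|^2$ is $1/2$ for $l=1$ and $7/10$ for $l=2$. Subtracting $\|\Pi_1Su\|^2/\|u\|^2=1/4$ gives the factors for $\Pi_2S$. The spaces $U_{1l}$ and $U_{2l}$ have equal dimension, so the adjoint has the same factors. ∎

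From now on fields take values in $V\otimes\mathbb C^3$, and inner products include integration over $Q$. A field belongs to $\mathcal E$, $\mathcal J$ or $\mathcal R$ if it does so for almost every $Q$. Since $\Pi_n$ acts only on the variable $Q$, it preserves these three spaces. By (9), $S\mathcal E\subset\mathcal J$, and hence
$$(E,SE)=0\qquad\text{for all }E\in\mathcal E.\tag{11}$$

Write $K=\Pi_1S\Pi_1$. For a $U_1$-valued field $G$, let $G_l$ be its component in $U_{1l}$. Then $KG=G_0+\frac12G_1-\frac12G_2$.

The next lemma is a form of Tartar's inequality for three divergence-free fields [T1], which also underlies [ACLM, KMM].

**Lemma 6.** *If $E\in\mathcal E$ and $G\in\mathcal J$ are $U_1$-valued and $q\in\mathbb C$, then*
$$\|G_2\|^2-\tfrac12\|G_0\|^2\ge2\operatorname{Re}(qE_1,G_1)-|q|^2\|E_1\|^2 .$$

*Proof.* First let $q=0$. Write $G=Mv$. Each Fourier amplitude of $M$ satisfies $\xi^T\hat M=0$. Its symmetric traceless part therefore satisfies $\xi\cdot\hat M_2\xi=-\frac13\operatorname{tr}\hat M$. Since $|\xi\otimes\xi-I/3|^2=2/3$, we get $\frac19|\operatorname{tr}\hat M|^2\le\frac23|\hat M_2|^2$. This says $|\hat M_0|^2\le2|\hat M_2|^2$, as required.

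For general $q$, apply this case to $G-2qKE\in\mathcal J$. Expand using $(E,G)=0$ and $\|E_2\|^2=2\|E_0\|^2+\|E_1\|^2$, which is (11). ∎

Now solve (6) for each $Q$, with conductivity $a+icS$ and load $v$. Replacing $Q$ by $Qe^{tJ}$ fixes $h$ and multiplies $v$ by $e^{it}$, so the solution takes values in $V\otimes\mathbb C^3$. Write $r_n$ and $r_{nl}$ for the components of $r$ in $U_n$ and $U_{nl}$. For a function $\varphi$ of the phase, put
$$[\varphi]_l=(r_{1l},\varphi\, r_{1l}).$$
The field $E=\Pi_1e=\psi v+r_1$ lies in $\mathcal E$, and so does $r_n$ for $n\geq2$. Applying (11) to $E$ gives
$$\|r_{12}\|^2=2+2\|r_{10}\|^2+\|r_{11}\|^2.\tag{12}$$

## 5. Proof of the bounds in Theorem 3

We first check the invertibility assumption of §2. If it failed, then $\Gamma(\psi u)=0$ for some $u\ne0$, so $\sigma_*u=\langle a\rangle u$ at $\varepsilon=0$. Isotropy of $\sigma_*$ would give $\sigma_*=\langle a\rangle I$. Every constant field would then minimize the energy, so $\Gamma(\psi u)=0$ for all $u$. This contradicts the trace being 1.

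By (7), $Yv=yv+O(\varepsilon^2)$ for every $Q$. Let $e,j,r$ be the solution at $\varepsilon=0$. It is linear in $v$, so $r=r_1$. If $r^\varepsilon$ is the solution at $\varepsilon$, then (8) gives
$$y+O(\varepsilon^2)=\big(r,(a+i\varepsilon cS)r^\varepsilon\big)=2x+i\varepsilon(r,cSr)+O(\varepsilon^2).$$
By (12), $(r,Sr)=-1$, and hence $\vartheta=-(r,\chi Sr)$. For every function $\varphi$ of the phase we thus have
$$\vartheta\varphi_1+(1-\vartheta)\varphi_2=\tfrac12[\varphi]_2-\tfrac12[\varphi]_1-[\varphi]_0.\tag{13}$$

By (8), $2x=[a]_0+[a]_1+[a]_2$. Taking $\varphi=a$ in (13) gives $a_2+\vartheta\delta\le x$, which is the upper bound in (5).

For the lower bound take $q=a_1/4$ and $G=j+2qKe\in\mathcal J$. Its components are
$$G_0=2(q-x)\psi v+(a+2q)r_{10},\qquad G_1=(a+q)r_{11},\qquad G_2=(a-q)r_{12}.$$
Lemma 6 gives
$$[(a-q)^2]_2\ge2(x-q)^2+2[(a/2+q)^2]_0+[2qa+q^2]_1 .$$
Since $0<a\le4q$, both $(a/2+q)^2$ and $2qa+q^2$ are at least $(a-q)^2$. By (13),
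$$(x-q)^2\le\vartheta(a_1-q)^2+(1-\vartheta)(a_2-q)^2.\tag{14}$$
This rearranges to the lower bound in (5). ∎

## 6. Proof of the bounds in Theorem 2(a) and (b)

Geometric isotropy gives $Yv=yv$ for every $Q$. Thus $j=-y\psi v+\sigma r$, with $\sigma=a+icS$. At finite field the components $r_n$ with $n\ge2$ need not vanish, and we must control them.

### The higher components

Put
$$D_n=(r_n,\sigma r_n),\qquad t_n=i(r_n,cSr_{n+1}).$$
By Lemma 5(i), the identities $(\Pi_ne,j)=0$ read
$$y=D_1+t_1,\qquad \bar t_{n-1}=D_n+t_n\quad(n\ge2).$$
Since $t_n\to0$, we obtain
$$t_1=\bar D_2+D_3+\bar D_4+\cdots.$$
This expression involves only the diagonal blocks $\Pi_nS\Pi_n$ with $n\ge2$. By Lemma 5(ii), these have norm at most $1/2$.

Let $N_k$ be the contribution of phase $k$ to $\sum_{n\ge2}\|r_n\|^2$, and put $\mathcal D=a_1N_1+a_2N_2$. By (11), for $n\ge2$,
$$\operatorname{Im}D_n=\kappa(r_n,\chi Sr_n)=-\kappa\big(r_n,(1-\chi)Sr_n\big).$$
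Therefore, for some real $\theta$,
$$t_1=\mathcal D+i\kappa\theta,\qquad|\theta|\le\tfrac12\min(N_1,N_2).\tag{15}$$
In particular,
$$\Lambda(t_1)=\mathcal D+2\delta\theta\ge a_2(N_1+N_2).\tag{16}$$

### The chord

Put $w=a-ic/2$, so that $y_k=2w_k$, and put $\omega=w_1-w_2=\delta-i\kappa/2$. By Lemma 5(ii),
$$D_1=[z]_0+[\bar w]_1+[w]_2.$$
The number $\Lambda(w)$ is the same in both phases. Also $z+2w=3a$ and $w+\bar w=2a$. So (12) and (16) give
$$\Lambda(y)=\Lambda(y_1)+[3a]_0+[2a]_1+\Lambda(t_1)\ge\Lambda(y_1).\tag{17}$$

### A family of disc inequalities

Let $F=\Pi_1Sr_2$. Then $F\in\mathcal J\cap\mathcal R$ and $F_0=0$. Applied to $r_2$, (11) says that $2\|r_{23}\|^2=3\|r_{21}\|^2+\|r_{22}\|^2$. With Lemma 5(iii) this gives
$$\|F_2\|^2+3\|F_1\|^2=\tfrac3{10}\|r_2\|^2.\tag{18}$$

**Lemma 7.** *Let $w_0\in\mathbb C$ satisfy $|w_1-w_0|=|w_2-w_0|=\rho$ and $\operatorname{Re}w_0\ge a_1/4$. Put $u=w-w_0$. Let $q\in\mathbb C$, and let $d$ and $\phi>0$ be functions of the phase such that*
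$$d_1-d_2=\kappa,\qquad (1+\phi_k^{-1})\,|q+u_k|^2\le4a_k\operatorname{Re}q\quad(k=1,2).\tag{19}$$
*Then, with $\mu=(\bar u_1d_1-\bar u_2d_2)/\kappa$,*
$$2\big(|y/2-w_0|^2-\rho^2\big)\le2\operatorname{Re}(\mu t_1)+\|dF_2\|^2+\|\sqrt\phi\,dF_1\|^2.\tag{20}$$

*Proof.* The function $d-c$ is a complex constant, so
$$G=\Pi_1j+2w_0KE+i(d-c)F$$
lies in $\mathcal J$. Its components are
$$G_0=(2w_0-y)\psi v+(3a-2u)r_{10},$$
$$G_1=(2a-u)r_{11}+idF_1,\qquad G_2=ur_{12}+idF_2.$$
We have $|3a/2-u|^2-\rho^2=3a(\operatorname{Re}w_0-a/4)\ge0$. Hence
$$\tfrac12\|G_0\|^2\ge2|y/2-w_0|^2+2\rho^2\|r_{10}\|^2.$$
Next, $\bar ud-\mu c$ is constant and $(r_1,F)=(E,F)=0$. Therefore $(ur_1,idF)=\mu t_1$. Using (12),
$$\|G_2\|^2=\rho^2\big(2+2\|r_{10}\|^2+\|r_{11}\|^2\big)+2\operatorname{Re}(\mu t_1)-2\operatorname{Re}(ur_{11},idF_1)+\|dF_2\|^2.$$
Insert these two relations in Lemma 6. The left side of (20) is then at most
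$$2\operatorname{Re}(\mu t_1)+\|dF_2\|^2-2\operatorname{Re}\big((q+u)r_{11},idF_1\big)+\big[\,|q+u|^2-4a\operatorname{Re}q\,\big]_1 .$$
The third term is at most $[\phi^{-1}|q+u|^2]_1+\|\sqrt\phi\,dF_1\|^2$. Now use (19). ∎

### The disc in part (a)

Take
$$m=\frac{2\delta^2+\kappa^2}{24a_2},\qquad q=m\Big(1+\frac{2i\delta}\kappa\Big),\qquad w_0=\frac{w_1+w_2}2+q,$$
together with $d_1=-d_2=\kappa/2$ and $\phi=3$.

Since $\operatorname{Re}(\bar q\omega)=0$, the point $w_0$ is equidistant from $w_1$ and $w_2$. We have $q+u=\pm\omega/2$, and (19) holds because $|\omega|^2/3\le4a_2m$. Also $\mu=-\bar q$, so $\operatorname{Re}(\mu t_1)=-m\Lambda(t_1)$. By (16) and (18), the right side of (20) is at most
$$\big(-2ma_2+\tfrac3{40}\kappa^2\big)(N_1+N_2)\le0 .$$
Thus $|y-2w_0|\le2\rho$, which is the stated disc.

### The disc in part (b)

Scale so that $a_1=1$ and $a_2=s^2$, with $s>0$. Then $\delta=1-s^2$, and $(\star)$ reads
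$$\kappa^2(2+5\delta)\le10s^2\delta^2.$$
It implies $s<1$ and
$$\kappa^2\le2s^2\delta,\qquad \kappa^2\le\tfrac95s(1-s).\tag{21}$$
The first inequality is immediate. The second follows from
$$10s(1+s)(1-s^2)\le(5+15s^2)(1-s^2)\le\tfrac95(7-5s^2).$$
The last step holds because $15X^2-19X+38/5$ has negative discriminant.

Choose $w_0$ equidistant from $w_1,w_2$ with $\operatorname{Re}w_0=1/4$. Put
$$\gamma=\frac{10s^2}3,\qquad L=\frac{\gamma|\omega|^2}{\kappa^2},\qquad q=\frac14+\frac s2-i\operatorname{Im}u_2,$$
$$\phi_2=3,\qquad\phi_1=3+\frac{6\delta}{5s^2},\qquad d_2=-\frac{\gamma\omega}\kappa,\qquad d_1=d_2+\kappa .$$

*Condition (19).* We have $q+u_2=s(s+\frac12)$ and $q+u_1=1+\frac s2-\frac{i\kappa}2$. For $k=2$ the condition reduces to $s\le1$. For $k=1$ it reads
$$\Big(1+\frac s2\Big)^2+\frac{\kappa^2}4\le(1+2s)\frac{6+9s^2}{6+14s^2},$$
which is equivalent to
$$\kappa^2\le s(1-s)\Big(1+\frac{9-s}{3+7s^2}\Big).$$
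The last factor is at least $9/5$, so this follows from (21).

*The last two terms of (20).* By (21),
$$|d_1|^2=|d_2|^2-2\gamma\delta+\kappa^2\le|d_2|^2=\gamma L.$$
By (18) and Lemma 5(iii),
$$\gamma\big(\|F_2\|^2+\|\sqrt\phi F_1\|^2\big)=s^2\|r_2\|^2+\delta\|\chi r_{21}\|^2\le\mathcal D .$$
So these two terms total at most $L\mathcal D$.

*The first term of (20).* Here $\mu=\bar u_1-L$ and $\operatorname{Re}u_1=3/4$. From $|u_1|=|u_1-\omega|$ and (21),
$$\kappa\operatorname{Im}u_1=\delta\big(\tfrac12+s^2\big)-\tfrac14\kappa^2\ \in\ \big[0,\tfrac34\delta(1+s^2)\big].$$
By (15), $2|\theta|(1+s^2)\le\mathcal D$. Hence
$$2\operatorname{Re}(\mu t_1)=\big(\tfrac32-2L\big)\mathcal D+2\theta\kappa\operatorname{Im}u_1\le\big(\tfrac32+\tfrac34\delta-2L\big)\mathcal D .$$

The right side of (20) is therefore at most $(\frac32+\frac34\delta-L)\mathcal D$. This is nonpositive, because $(\star)$ gives
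$$L=\frac{10s^2\delta^2}{3\kappa^2}+\frac56s^2\ge\frac{2+5\delta}3+\frac56(1-\delta)=\frac32+\frac56\delta .$$

So $y$ lies in the disc through $y_1,y_2$ whose centre has real part $a_1/2$. Its boundary also contains $-z_1$, the reflection of $y_1$ in the line $\operatorname{Re}\zeta=a_1/2$. The arc $\mathcal A$ is the arc of this circle from $y_1$ to $y_2$ that avoids $-z_1$. Since $\Lambda(-z_1)=\Lambda(y_1)-3a_1$, the intersection of the disc with the half-plane (17) is $\mathcal S$. Thus $y\in\mathcal S$. ∎

## 7. Attainability

### An isotropic packing

There is an ergodic, geometrically isotropic packing by disjoint balls of bounded radius that covers almost all of space. To build it, at stage $n$ take an independent Poisson process of intensity $\rho_n^{-3}$ and the balls of radius $\rho_n$ about its points. Keep those balls that meet neither another ball of this stage nor a ball kept earlier.

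A point at distance more than $2\rho_n$ from the earlier balls is covered with a fixed positive probability. If $\rho_n\to0$ fast enough, the uncovered fraction therefore decays geometrically. The packing, with any independent identically distributed marks on its balls, is a factor of marked Poisson processes and so is ergodic.

### Doubly coated spheres

Let $b_k=a_k$. Fill each ball with a core of phase 1, a shell of phase 2, and an outer shell of phase 1. Give these the relative volumes $\eta$, $f_2$ and $f_1-\eta$, where $0\le\eta\le f_1$.

In the unit ball, seek a potential $\varphi(R)\,v_0\cdot x$ with $R=|x|$. It is harmonic in each layer if $\varphi=C_1+C_2R^{-3}$ there. In phase $k$ the normal current is $Z\varphi\,v_0\cdot x/R$, where $Z=z_k+a_kR\varphi'/\varphi$. The transmission conditions say that $\varphi$ and $Z$ are continuous. In the core $Z=z_1$, and within a layer of phase $k$ the quantity
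$$R^3\,\frac{Z-z_k}{Z+y_k}=-\frac{C_2}{C_1}$$
is constant.

On the outer sphere, the potential and normal current agree with those of a uniform field in a medium with $z=Z(1)$. As in [HS], the solutions in the different balls therefore fit together, and $z_*=Z(1)$. If $Z'$ is the value at the outer surface of phase 2, then
$$\frac{f_2}{Z'-z_1}=\frac{\eta+f_2}{z_2-z_1}+\frac\eta{y_2+z_1},\qquad\frac{\eta+f_2}{z_*-z_1}=\frac1{Z'-z_1}+\frac{f_1-\eta}{y_1+z_1}.$$
On the other hand, (1) is equivalent to
$$\frac{f_2}{z_*-z_1}=\frac1{z_2-z_1}+\frac{f_1}{y+z_1}.$$
Comparing these gives (4) with $\lambda=\eta/\big(f_1(\eta+f_2)\big)$, which runs over $[0,1]$. This completes Theorem 2(a) and (b).

Now replace $c_k$ by $\varepsilon c_k$ and let $\varepsilon\to0$. The equation of the circle containing $\mathcal A$ becomes equality in (14), and $x$ runs over $[a_2,a_1]$. This completes Theorem 3.

### Optimality in Theorem 1(d)

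We use Tartar's lamination formula [T1, T2], which holds for non-symmetric phases. For every finitely supported probability measure $\nu$ on $S^2$, a sequential laminate with matrix phase 2 has effective tensor
$$\sigma_2+f_1(\sigma_1-\sigma_2)\big[I+f_2C_\nu(\sigma_1-\sigma_2)\big]^{-1},\qquad C_\nu=\int\frac{\xi\otimes\xi}{\xi\cdot\sigma_2\xi}\,d\nu .$$
Let $\sigma_0$ be the value of this expression for the uniform measure. By (7) it corresponds to $Y=C_\nu^{-1}-\sigma_2$, that is,
$$y=A(a_2,b_2)-ic_2,\qquad b_Y=B(a_2,b_2).$$
It remains to approach $\sigma_0$ by geometrically isotropic media.

Let $\nu$ tend to the uniform measure. A diagonal argument gives patterns in the unit ball, with fraction $f_1$, whose conductivities H-converge to $\sigma_0$ after any fixed orthogonal transformation of the pattern. It suffices to treat a countable dense set of transformations, because H-limits depend continuously on the phase tensors, uniformly in the geometry.

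For such a pattern, let $U$ be the potential with boundary values $e_0\cdot x$, and put $k=\sigma\nabla U-\sigma_0e_0$. Then $k$ is divergence-free and tends weakly to zero. By Meyers' estimate [Me], it is bounded in $L^p$ for some $p>2$. This excludes concentration at the boundary, so the div–curl lemma gives
$$\sup\Big\{\Big|\int k\cdot\nabla\varphi\Big|:\ \varphi\in H^1,\ \|\nabla\varphi\|_{L^2}\le1\Big\}\to0.$$
By dominated convergence this also holds in mean square over orientations.

Fill the balls of the packing with independent, uniformly oriented copies of the pattern. The fields $\nabla U$ combine into a field $\tilde e\in e_0+\mathcal E$. The distance from $\sigma\tilde e-\sigma_0e_0$ to $\mathcal J$ tends to zero. By coercivity, $\sigma_*e_0\to\sigma_0e_0$.

This proves that the lower bounds are optimal. Exchanging the phases does the same for the upper bounds. ∎

## 8. Proof of Theorem 2(c) and (d)

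### Part (c)

Put $\Phi(y)=(y+z_2)/(y+z_1)$. On $\mathcal S$ we have $\Lambda(y+z_k)\ge3a_k>0$, so $\arg\Phi$ has a harmonic branch there.

By (4), $\Phi$ maps $\mathcal A$ to a straight segment not containing zero. Hence $\arg\Phi$ is monotone along $\mathcal A$.

On the chord $y=y_2+2t\omega$, $0\le t\le1$, we have $y+z_2=3a_2+2t\omega$ and $y+z_1=3a_1-2(1-t)\omega$. Thus
$$\frac d{dt}\arg\Phi=-3\kappa\Big(\frac{a_2}{|y+z_2|^2}-\frac{a_1}{|y+z_1|^2}\Big).$$
This derivative does not change sign, because
$$\begin{aligned}a_2|y+z_1|^2-a_1|y+z_2|^2&=-3a_1a_2\delta+4|\omega|^2\big(a_2(1-t)^2-a_1t^2\big)\\&\le a_2\big(\kappa^2-\delta(4a_2-a_1)\big)\le0 .\end{aligned}$$

By the maximum principle, $\arg\Phi$ has the same range on $\mathcal S$ as on $\mathcal A$. By (1) and part (b), $(z_*-z_2)/(z_1-z_*)$ therefore lies in the sector spanned by $\Phi(y_1)$ and $\Phi(y_2)$. Doubly coated spheres attain every nonzero point of this sector, since $f_1/f_2$ is arbitrary. The corresponding set of $z_*$, together with the two pure phases, is the stated lens. ∎

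### Part (d)

We keep $\omega=\delta-i\kappa/2$ and write $\sigma=1+\varepsilon\chi H$, where $H=\delta+i\kappa S$.

*A second-order expansion.* Fix a geometrically isotropic medium. At $\varepsilon=0$ the solution of (6) is
$$r^0=3\Gamma(\psi v)-\psi v=Tv,$$
where $T$ is a real symmetric traceless matrix field and $\|r^0\|^2=2$. Let $\Gamma_0$ be the orthogonal projection onto $\mathcal E\cap\mathcal R$. Then $\Gamma_0r^0=\Gamma_0Sr^0=0$ and $r=r^0-\varepsilon\Gamma_0\chi Hr$. Put
$$\zeta=\tfrac12\|\chi r^0\|^2,\qquad X=(\chi-\zeta)r^0,\qquad X'=\Pi_2SX .$$
Then $\|X\|^2=2\zeta(1-\zeta)$ and $\|X'\|^2=\frac9{20}\|X\|^2$. By (8),
$$y=(r^0,\sigma r)=2+2\varepsilon\zeta\omega-\varepsilon^2(H^*X,\Gamma_0HX)+O(\varepsilon^3).$$

The tensor $\langle(\chi-\zeta)T\otimes T\rangle$ is a rotation-invariant quadratic form on symmetric traceless matrices, and its trace is zero. By Schur's lemma it vanishes. Since also $HX\in\mathcal R$, the field $HX$ is orthogonal to every $\Gamma(\psi v')=(T+\psi)v'/3$. These fields span the orthogonal complement of $\mathcal E\cap\mathcal R$ in $\mathcal E$. So we may replace $\Gamma_0$ by $\Gamma$.

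Using $HX=\omega X+i\kappa X'$ and $H^*X=\bar\omega X-i\kappa X'$, we get
$$y=2+2\varepsilon\zeta\omega+\varepsilon^2\big(\kappa^2\|\Gamma X'\|^2-\omega^2\|\Gamma X\|^2\big)+O(\varepsilon^3).$$
Let $|y/2-w_0|=\rho$ be the circle containing $\mathcal A$. Then $1-w_0=\frac34(1+2i\delta/\kappa)+O(\varepsilon)$. Since $\Lambda(\omega^2)=-|\omega|^2$,
$$\lim_{\varepsilon\to0}\frac{|y/2-w_0|^2-\rho^2}{\varepsilon^2}=-\tfrac12|\omega|^2\|X\|^2+\tfrac34\big(\kappa^2\|\Gamma X'\|^2+|\omega|^2\|\Gamma X\|^2\big).\tag{22}$$

*The geometry.* Fill each ball of the packing with a fine simple laminate, whose normal $\mathbf n$ is uniformly distributed and independent from ball to ball. Let the layers become thin relative to their ball. Cutting off potentials near each sphere shows that $\psi(\mathbf n\otimes\mathbf n)v$ approaches $\mathcal E$, and that $\psi(I-\mathbf n\otimes\mathbf n)v$ approaches $\mathcal J$. Hence $T-\psi(3\,\mathbf n\otimes\mathbf n-I)\to0$ in $L^2$. It follows that $\zeta\to f_2$ and
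$$X\to\sqrt{f_1f_2}\,(3\,\mathbf n\otimes\mathbf n-I)v\quad\text{in }L^2 .$$

For each $Q$, the limits of $X$ and $X'$ are constant on each ball, with independent mean-zero values. Their covariances are therefore a radial scalar function times a constant matrix. For such fields, $\Gamma$ retains exactly one third of the squared norm. The right side of (22) thus tends to
$$2f_1f_2\Big(-\frac14|\omega|^2+\frac9{80}\kappa^2\Big)=\frac{f_1f_2}{10}\,(\kappa^2-5\delta^2)>0 .$$
Fix a sufficiently fine lamination. Then $y$ lies outside the disc, and hence outside $\mathcal S$, for all small $\varepsilon>0$. ∎
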